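\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\Dom{{\mathfrak D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title{Real Zeros without Simplicity\\ and the Parity of the Weil Ground State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the quadratic form on an interval of length $L$ associated to a real or complex distribution, and assume only that it is bounded below. We prove that if the bottom of its spectrum is an eigenvalue, then it has a ground state whose Fourier transform has only real and simple zeros. This removes the hypotheses of simplicity, evenness, isolation and essential selfadjointness from a theorem of Connes and van Suijlekom.

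There are four steps.
(1) We describe every eigenspace, and give a sharp bound for its non-real common zeros in terms of the spectrum below it.
(2) We write the form as a Carath\'eodory--Fej\'er sum over the common zeros of the ground states.
(3) We prove unconditionally that the lowest eigenvalue of the Weil quadratic form is simple for all $L$ outside a locally finite set.
(4) We prove that if this exceptional set is bounded, or if the Weil ground state is even for all large $L$, then the Riemann Hypothesis holds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The theorem of Carath\'eodory and Fej\'er \cite{CF} makes two assertions about a positive Toeplitz matrix with one-dimensional kernel. The polynomial attached to the kernel has simple zeros on the unit circle, and the matrix is a positive combination of the rank one matrices attached to these zeros.

Connes and van Suijlekom found an analogue of the first assertion for distributions. Let $I_L=[-L/2,L/2]$, and let $V$ be the space of $L$-periodic trigonometric polynomials on $I_L$, extended by $0$ to $\R$. Put $f^*(x)=\overline{f(-x)}$ and $\widehat f(z)=\int f(x)e^{-izx}dx$. A distribution $\cD$ on $[0,L]$, that is, a continuous linear form on $C^\infty([0,L])$, defines
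\begin{equation}\label{Q}
Q(f):=2\,\Re\,\cD\big((f^**f)|_{[0,L]}\big),\qquad f\in V.
\end{equation}
Suppose that $\cD$ is real, that $Q$ defines a lower bounded essentially selfadjoint operator, and that the bottom of the spectrum is a simple isolated eigenvalue with even eigenfunction $\xi$. Then $\widehat\xi$ has only real zeros \cite[Theorem 6.1]{CvS}.

This result underlies the approach to the Riemann Hypothesis (RH) in \cite{CCM}, whose first missing step is to show that the lowest eigenvalue of the Weil form is simple and even. That property is known for small $L$ \cite[Theorem 1.4]{S1}, and has a computer-assisted verification at $L=1.6$ \cite{Zhu}. In \cite{ACL} it is observed numerically, and derived from Weil positivity together with a hypothesis on the size of the eigenvalues.

We remove the hypotheses from the general theorem, and then examine them for the Weil form.

\smallskip
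(1) Whenever $Q$ is bounded below it determines a selfadjoint operator $A$ on $L^2(I_L)$, which is the operator of \cite{CvS} in the case considered there (Proposition \ref{envelope}).

\begin{thm}\label{main}
Let $\cD$ be a real or complex distribution for which $Q$ is bounded below. Let $\lambda$ be an eigenvalue of $A$, with eigenspace $N$, and let $\kappa\le\infty$ be the dimension of the spectral subspace of $(-\infty,\lambda)$. For $w\in\C$ put $n(w)=\min\{\ord_w\widehat f: 0\ne f\in N\}$.

$(i)$ One has $n(\bar w)=n(w)$ and
\begin{equation}\label{count}
\sum_{\Im w>0}n(w)+\sum_{t\in\R}\Big\lfloor \frac{n(t)}2\Big\rfloor\le\kappa .
\end{equation}

$(ii)$ There is $\xi\in N$ such that $\widehat\xi$ is real on $\R$, has order exactly $n(w)$ wherever $n(w)>0$, and has otherwise only real simple zeros.

$(iii)$ If $m=\dim N$ is finite, there is $\xi$, unique up to a scalar, such that $\xi,\xi',\dots,\xi^{(m-1)}$ is a basis of $N$, the derivatives being taken on $\R$. One has $\ord_w\widehat\xi=n(w)$ for all $w$. If $\cD$ is real, $\xi$ is even or odd.

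In particular, if $\lambda$ is the bottom of the spectrum, some ground state has a Fourier transform with only real and simple zeros. The Fourier transforms of all ground states have only real zeros if and only if $\lambda$ is simple.
\end{thm}

The bound \eqref{count} is sharp, and every multiplicity occurs (Appendix \ref{sharp}).

\smallskip
(2) The second assertion of Carath\'eodory and Fej\'er extends as well. Let $q$ be the closed form of $A$, and $\Dom$ its domain.

\begin{thm}\label{cfthm}
Suppose that $\lambda$ is the bottom of the spectrum, and let $Z\subset\R$ be the set of common zeros of the Fourier transforms of the ground states. There are numbers $c_t>0$ and a continuous linear form $\ell$ on $\Dom$, vanishing on $\{f\in\Dom:f'\in\Dom\}$, such that
\begin{equation}\label{cf}
q(f)=\lambda\|f\|^2+\sum_{t\in Z}c_t|\widehat f(t)|^2+|\ell(f)|^2,\qquad f\in\Dom .
\end{equation}
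\end{thm}

(3) Let $A_L$ be the operator of the Weil quadratic form on $L^2(I_L)$. Let $\cE$ be the set of $L>0$ for which its lowest eigenvalue is not simple.

\begin{thm}\label{weil}
$(i)$ For every $L$, the operator $A_L$ has a ground state, even or odd, whose Fourier transform has only real and simple zeros. Formula \eqref{cf} holds with $\ell=0$.

$(ii)$ The set of pairs $(L,\lambda)$ such that $\lambda$ is a multiple eigenvalue of $A_L$ has no accumulation point in $(0,\infty)\times\R$. In particular $\cE$ is locally finite in $(0,\infty)$, and the whole spectrum of $A_L$ is simple for all but countably many $L$.
\end{thm}

(4) One would like $\cE$ to be empty and the ground state to be always even. We prove neither, and the last theorem shows that either statement would imply RH.

\begin{thm}\label{parity}
If the ground state of $A_L$ has the same parity for all sufficiently large $L\notin\cE$, then RH holds. In particular, RH holds if the lowest eigenvalue of $A_L$ is simple for all sufficiently large $L$.
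\end{thm}

Thus the first missing step of \cite{CCM} is not needed for the reality of the zeros, and it would by itself imply RH, with no statement about convergence of the ground states. We do not know whether the converse of Theorem \ref{parity} holds.

For Toeplitz matrices, the reflection of a zero across the circle, the structure of the kernel and the count of zeros by negative squares are classical \cite{Ma,DG,HR,Io}. For continuous kernels, a formula of type \eqref{cf} belongs to Krein's continuation theory \cite{KL}; see also \cite{Sa} for difference kernels. Sections \ref{zeros} and \ref{decomp} carry these ideas over to distributions. The operator in Section \ref{decomp} is the infinite dimensional version of the one in \cite[\S5]{CvS}. De Branges spaces were applied to the Weil form by Suzuki \cite{S1,S2,S3}. He obtains entire functions with real simple zeros from the resolvent at a point \emph{below} the spectrum \cite[Theorem 1.5]{S1}, whereas we work at an eigenvalue. The proof of Theorem \ref{parity} follows the pattern of Landau's oscillation theorem.

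\section{The closed form associated to a distribution}

Inner products are antilinear in the first variable. We denote the Fourier transforms of $f,g,\dots$ by $F,G,\dots$, and write $q(F,G)$, $\|F\|$ for $q(f,g)$, $\|f\|$. The transform of $f^*$ is $F^\#(z)=\overline{F(\bar z)}$. If $f\in L^2(I_L)$ and $F(w)=0$ with $w\notin\R$, then by the Paley--Wiener theorem
$$B_wF:=\frac{z-\bar w}{z-w}\,F$$
is again the transform of an element of $L^2(I_L)$. It has the same modulus as $F$ on $\R$, so $B_w$ preserves $f^**f$.

A closed, densely defined, lower bounded form $q$ on $L^2(I_L)$, with domain $\Dom$, is said to be \emph{of convolution type} if the following hold for all $F\in\Dom$:
\begin{itemize}
\item[(C1)] $F^\#\in\Dom$ and $q(F^\#)=q(F)$;
\item[(C2)] if $w\notin\R$ and $F(w)=0$, then $B_wF\in\Dom$ and $q(B_wF)=q(F)$.
\end{itemize}
The forms $q_\lambda:=q-\lambda\|\cdot\|^2$ are then also of convolution type.

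\begin{prop}\label{envelope}
Let the form \eqref{Q} be bounded below, and put
$$q(f):=\inf\{\liminf Q(f_n): f_n\in V,\ \|f_n-f\|\to0\}.$$
Then $q$, on the set where it is finite, is of convolution type. If $\cD$ is real, $q$ is invariant under $f(x)\mapsto f(-x)$.
\end{prop}

The form $q$ has the same lower bound as $Q$, and it is the closure of $Q$ when $Q$ is closable. We let $A$ be its selfadjoint operator.

\begin{proof}
Adding a multiple of $\delta_0$ to $\cD$, we may assume $Q\ge0$. The function $q$ is lower semicontinuous, homogeneous and finite on $V$, and it inherits the parallelogram law. Hence it is a closed densely defined form (cf.\ \cite{Si}). Since $Q(f)$ depends only on $f^**f$, the form $Q$ is invariant under $f\mapsto f^*$, and under reflection when $\cD$ is real. These invariances pass to $q$.

Let $f\in V$ and $F(w)=0$ with $w\notin\R$. There is $g\in V$ with $-ig'-wg=f$ in the interior of $I_L$. Integration gives $F(w)=-2g(L/2)\sin(wL/2)$, so $g(\pm L/2)=0$ and $F=(z-w)G$. Thus $B_wF=F+(w-\bar w)G$ comes from $V$, and $Q(B_wF)=Q(F)$.

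Now let $F\in\Dom$ with $F(w)=0$. Choose $f_n\to f$ in $V$ with $Q(f_n)\to q(f)$, and $u\in V$ with $\widehat u(w)=1$. As $F_n(w)\to0$, the Cauchy--Schwarz inequality for $Q$ allows us to replace $f_n$ by $f_n-F_n(w)u$. Then $B_wF_n\to B_wF$ in $L^2$, whence $q(B_wF)\le q(F)$. Exchanging $w$ and $\bar w$ gives equality.
\end{proof}

Until the end of Section \ref{decomp}, $q$ is any form of convolution type. We give $\Dom$ the form norm, and put $\Dom':=\{F\in\Dom: zF\in\Dom\}$.

\begin{lem}\label{div}
$(i)$ If $F\in\Dom$, $w\in\C$ and $F(w)=0$, then $F/(z-w)\in\Dom$.

$(ii)$ Let $F,G\in\Dom$, and let $r$ be a rational function, bounded at infinity, such that $rF$ and $r^\#G$ are entire. Then both lie in $\Dom$, and $q_\lambda(G,rF)=q_\lambda(r^\#G,F)$ for all real $\lambda$.
\end{lem}

\begin{proof}
$(i)$ For $w\notin\R$ this follows from (C2). For real $w$ we use the following theorem of de Branges \cite[Theorem 23]{dB}. Suppose that a non-zero Hilbert space of entire functions has continuous evaluations at non-real points, and that its squared norm satisfies (C1) and (C2). Then it equals
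$$\{F\text{ entire}: F/E,\ F^\#/E\in H^2(\C_+)\}$$
for an entire function $E$ with $|E(\bar z)|<|E(z)|$ on the upper half-plane $\C_+$.

This applies to $\Dom$. By density some element of $\Dom$ does not vanish at $w$, so $E(w)\ne0$. Hence $F/E$ and $F^\#/E$ are holomorphic near $w$ and vanish there, and they remain in $H^2$ after division by $z-w$.

$(ii)$ For $X\in\Dom'$, (C2) gives $q_\lambda((z+i)X)=q_\lambda((z-i)X)$, that is, $q_\lambda(zX,X)\in\R$. By polarization $q_\lambda(zX,Y)=q_\lambda(X,zY)$ on $\Dom'$. Taking $X=G/(z-\bar w)$ and $Y=F/(z-w)$ proves the claim for $r=(z-w)^{-1}$. Iteration and partial fractions give the general case.
\end{proof}

\section{Zeros of the eigenfunctions}\label{zeros}

The eigenspace $N$ is the radical of $q_\lambda$. By (C1) it is stable under $F\mapsto F^\#$, so $n(\bar w)=n(w)$.

\begin{lem}\label{radical}
If $F\in N$ and $\ord_wF>n(w)$, then $F/(z-w)\in N$.
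\end{lem}

\begin{proof}
Let $k=n(w)$ and $G=F/(z-w)$. Choose $H\in N$ of order exactly $k$ at $\bar w$, and put $H_1=H/(z-\bar w)^k$. Every element of $\Dom$ has the form $cH_1+Y$ with $Y(\bar w)=0$. By Lemma \ref{div},
$$q_\lambda(Y,G)=q_\lambda\Big(\frac{Y}{z-\bar w},F\Big)=0,\qquad q_\lambda(H_1,G)=q_\lambda\Big(H,\frac{F}{(z-w)^{k+1}}\Big)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Take a finite set $S$ of points with $\Im w\ge0$. Let $P$ be the monic polynomial with zeros in $S$, of multiplicity $n(w)$ for non-real $w$ and $\lfloor n(w)/2\rfloor$ for real $w$. A generic $F\in N$ has order exactly $n(w)$ at each $w\in S$, and $F/(PP^\#)$ is entire. For every polynomial $U$ with $\deg U<\deg P$,
$$q_\lambda\Big(\frac UPF\Big)=q_\lambda\Big(\frac{UU^\#}{PP^\#}F,\,F\Big)=0 .$$
If $UF/P$ has no component in the spectral subspace of $(-\infty,\lambda)$, it therefore lies in $N$. It then has order at least $n(w)$ at each $w\in S$, so $P$ divides $U$, and $U=0$. Hence $\deg P\le\kappa$.

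$(ii)$ For real $t$ with $n(t)=0$, let $K=K_t\in N$ be defined by $\langle K,H\rangle=H(t)$ for all $H\in N$. Then $K^\#=K$ and $K(t)>0$. Suppose that $\ord_wK>n(w)$ at a non-real $w$, or that $\ord_wK>n(w)+1$ at a real $w$. Two applications of Lemma \ref{radical} show that
$$G:=\frac{(z-t)^2}{(z-w)(z-\bar w)}\,K\in N .$$
This is impossible, since $\langle K,G\rangle=G(t)=0$, while $KG$ is non-negative on $\R$ and not identically zero.

If $n(w)>0$, the linear form $H\mapsto H^{(n(w))}(w)$ on $N$ is represented by some $J_w\ne0$, and its value on $K_t$ is $\overline{J_w(t)}$. So $K_t$ has the required properties for all but countably many $t$.

$(iii)$ Choose $w$ with $n(w)=0$, and $0\ne H\in N$ with $\ord_wH\ge m-1$. By Lemma \ref{radical} the functions $H/(z-w)^j$, $0\le j<m$, lie in $N$, so they form a basis. Thus $N$ consists of the products of $F=H/(z-w)^{m-1}$ by the polynomials of degree less than $m$. This property determines $F$ up to a scalar, and gives $\ord F=n$ everywhere. By uniqueness $F^\#$ is proportional to $F$, and so is $F(-z)$ when $q$ is invariant under reflection.

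For the last assertions take $\kappa=0$, and note that if $\dim N\ge2$ then some non-zero element of $N$ vanishes at $i$.
\end{proof}

One can also minimize over even functions alone, without comparing with the odd ones.

\begin{prop}\label{sector}
Let $q$ be invariant under reflection, and suppose that its infimum $\lambda$ over even unit vectors is attained. Then some even minimizer has a Fourier transform with all its zeros in $\R\cup i\R$.
\end{prop}

\begin{proof}
The minimizers span the even part $N^+$ of the radical of $q_\lambda$. Let $0\ne K\in N^+$ represent evaluation on $N^+$ at a real point $t$. If $K(w)=0$ with $w^2\notin\R$, then $K$ vanishes at the four points $\pm w,\pm\bar w$. Lemma \ref{div} gives $q_\lambda(K/(z^2-w^2))=0$, so $K/(z^2-w^2)\in N^+$. Hence $K_1=K\cdot(z^2-\bar w^2)/(z^2-w^2)$ lies in $N^+$. Now $\|K_1\|=\|K\|$ and $|\langle K,K_1\rangle|=|K_1(t)|=\|K\|^2$. So $K_1$ is proportional to $K$, which is absurd.
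\end{proof}

Since Riemann's $\Xi$ has no zeros on $i\R$, these even minimizers can be used in the Hurwitz argument of \cite{CCM}.

\section{The Carath\'eodory--Fej\'er decomposition}\label{decomp}

For $0\ne\Phi\in\Dom$ and $\Phi(w)\ne0$, define
\begin{equation}\label{R}
R_wH=R^\Phi_wH:=\frac{H-H(w)\Phi/\Phi(w)}{z-w},\qquad H\in\Dom .
\end{equation}
By Lemma \ref{div} and the closed graph theorem, $R_w$ is bounded on $\Dom$. It kills $\Phi$, its range is $\Dom'$, and $R_w((z-w)X)=X$ for $X\in\Dom'$. It follows that $R_w-R_v=(w-v)R_wR_v$, so $R_w$ is holomorphic in $w$. If $\Phi\in N$, then $R_wN\subset N$ by Lemma \ref{radical}.

\begin{proof}[Proof of Theorem \ref{cfthm}]
By Theorem \ref{main} we may choose $\Phi=\Phi^\#\in N$ with only real simple zeros. Let $\cK$ be the completion of $\Dom/N$ for the inner product $q_\lambda$. Since $H\equiv(z-w)R_wH$ modulo $N$, Lemma \ref{div} gives, for $w\notin\R$,
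$$q_\lambda(R_wH,G)=q_\lambda(H,R_{\bar w}G),\qquad \Im\, q_\lambda(H,R_wH)=\Im w\cdot q_\lambda(R_wH).$$
Thus $R_w$ extends to $\cK$, with norm at most $|\Im w|^{-1}$ and adjoint $R_{\bar w}$. Let $\cK_0$ be the closure in $\cK$ of the image of $\Dom'$. Then $R_w$ vanishes on $\cK_0^\perp$, and on $\cK_0$ it is the resolvent of a selfadjoint operator $D$. The spectral measure of the projection of $H\in\Dom$ on $\cK_0$ has Stieltjes transform $q_\lambda(H,R_wH)$.

Let $t$ be a zero of $\Phi$, put $\Phi_t=\Phi/(z-t)$, and choose $\Theta\in\Dom$ with $\Theta(t)\ne0$. For $w$ near $t$,
$$R_wH=R_w^{\Theta}H-\frac{H(w)}{\Phi(w)}\,R_w^{\Theta}\Phi .$$
So $R_wH$ has at most a simple pole at $t$, with residue $-H(t)\Phi_t/\Phi'(t)$. Write $H=H(t)\Phi_t/\Phi'(t)+Y$. Then $Y(t)=0$, and $q_\lambda(Y,\Phi_t)=q_\lambda(Y/(z-t),\Phi)=0$. Hence the meromorphic function $q_\lambda(H,R_wH)$ has residue $-c_t|H(t)|^2$ at $t$, where
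$$c_t:=q_\lambda(\Phi_t)/\Phi'(t)^2 .$$
By Lemma \ref{radical}, $c_t>0$ exactly when $t\in Z$. By Stieltjes inversion, the projection of $H$ on $\cK_0$ has squared norm $\sum_{t\in Z}c_t|H(t)|^2$.

It remains to show that $\dim\cK_0^\perp\le1$. It suffices to prove that the orthogonal complement of $\Dom'$ in $\Dom$, for an inner product $q_\mu$ with $\mu<\lambda$, has dimension at most one. If $H$ lies in this complement and $H(i)=0$, then $H=(z-i)X$ with $X\in\Dom'$. Taking imaginary parts in $q_\mu(X,H)=0$ gives $X=0$. So evaluation at $i$ is injective on the complement.
\end{proof}

\section{Varying the length of the interval}\label{vary}

Let $p\ge1$ be an even weight on $\R$, nondecreasing and unbounded on $[0,\infty)$, with $p(2t)\le Cp(t)$. Put
$$\|f\|_p^2=\int p\,|F|^2dt,\qquad \Dom_L=\{f\in L^2(I_L):\|f\|_p<\infty\}.$$
Let $W$ be a distribution on $\R$ such that $q(f):=W(f^**f)$ is real for $f\in C_c^\infty(\R)$. Assume that for each $L$ there are $c,C>0$ with
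\begin{equation}\label{garding}
c\|f\|_p^2-C\|f\|^2\le q(f)\le C\|f\|_p^2,\qquad f\in C_c^\infty(-L/2,L/2).
\end{equation}

The space $C_c^\infty(-L/2,L/2)$ is dense in $\Dom_L$. Indeed, dilations are strongly continuous for $\|\cdot\|_p$ by the doubling condition, so one can shrink the support and then mollify. Hence $q$ extends to a closed form on $\Dom_L$, compatibly with the inclusions between these spaces and with translations. It is of convolution type, because $F\mapsto F^\#$ and $B_w$ preserve test functions, $\|\cdot\|_p$ and $f^**f$. Theorems \ref{main} and \ref{cfthm} therefore apply, and $\ell=0$ by density.

A sequence which tends weakly to $0$ in $\Dom_L$ has transforms tending to $0$ locally uniformly. Since $p\to\infty$, it tends to $0$ in $L^2$. So the operator $A_L$ of $q$ has discrete spectrum. We write $N(L,\lambda)=\ker(A_L-\lambda)$, and $\lambda(L)$ for the lowest eigenvalue.

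\begin{lem}\label{strict}
$(i)$ If $(L,\lambda)\ne(L',\lambda')$, then $N(L,\lambda)\cap N(L',\lambda')=0$.

$(ii)$ The function $\lambda(L)$ is continuous and strictly decreasing.
\end{lem}

\begin{proof}
$(i)$ Let $f\ne0$ lie in both spaces. Then $\lambda=\lambda'=q(f)/\|f\|^2$, and we may assume $L<L'$. By translation invariance, all translates of $f$ by less than $(L'-L)/4$ belong to $N((L+L')/2,\lambda)$. They are linearly independent, which contradicts the discreteness of the spectrum.

$(ii)$ The function is nonincreasing, and strictly decreasing by $(i)$. It is left continuous by the density of test functions. It is right continuous because normalized ground states for $L_n\downarrow L$ have an $L^2$ limit point in $\Dom_L$, and $q$ is lower semicontinuous.
\end{proof}

For the Weil form, continuity is \cite[Theorem 1.3]{S1}. The next lemma says that an eigenfunction moves by the square root of the change in the eigenvalue, and that it does so at high frequencies.

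\begin{lem}\label{key}
Let $(L_n,\lambda_n)\to(L,\lambda)$ with $L>0$ and $(L_n,\lambda_n)\ne(L,\lambda)$, and let $f_n\in N(L_n,\lambda_n)$ with $\|f_n\|=1$. Let $\Pi$ be the orthogonal projection of $L^2(\R)$ on $N=N(L,\lambda)$, and put $r_n=f_n-\Pi f_n$, $\mu_n=\lambda_n-\lambda$. Then $N\neq0$, and for large $n$,
$$\mu_n\ne0,\qquad \|r_n\|_p\asymp|\mu_n|^{1/2}.$$
Moreover $r_n/|\mu_n|^{1/2}\to0$ weakly in $\Dom_{L+1}$.
\end{lem}

\begin{proof}
For $g\in C_c^\infty(-L/2,L/2)$ and large $n$,
\begin{equation}\label{test}
q_\lambda(g,r_n)=q_\lambda(g,f_n)=\mu_n\langle g,f_n\rangle .
\end{equation}
By \eqref{garding} the $f_n$ are bounded in $\Dom_{L+1}$. Their weak limit points are strong $L^2$ limit points, are supported in $I_L$, and lie in $N$ by \eqref{test}. Hence $N\ne0$ and $\|\Pi f_n\|\to1$. By Lemma \ref{strict}, $r_n\ne0$.

If $L_n\le L$, then $f_n\in\Dom_L$ and $q_\lambda(r_n)=q_\lambda(f_n)=\mu_n$. If $L_n>L$, then $\Pi f_n\in\Dom_{L_n}$, so $q_\lambda(\Pi f_n,f_n)=\mu_n\|\Pi f_n\|^2$ and $q_\lambda(r_n)=\mu_n(1-2\|\Pi f_n\|^2)$. In both cases
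\begin{equation}\label{energy}
|q_\lambda(r_n)|=(1+o(1))\,|\mu_n| .
\end{equation}
In particular $|\mu_n|\le C\|r_n\|_p^2$.

Put $\rho_n=r_n/\|r_n\|_p$. By \eqref{test}, $q_\lambda(g,\rho_n)=O(|\mu_n|^{1/2})$. Every weak limit point of $\rho_n$ is thus in $N$. It is also orthogonal to $N$, so $\rho_n\to0$ weakly and $\|\rho_n\|\to0$. Now \eqref{garding} gives $q_\lambda(\rho_n)\ge c/2$ for large $n$, and \eqref{energy} gives $0<\|r_n\|_p^2\le C|\mu_n|$.
\end{proof}

\begin{thm}\label{discrete}
The set of $(L,\lambda)$ with $\dim N(L,\lambda)\ge2$ has no accumulation point in $(0,\infty)\times\R$.
\end{thm}

\begin{proof}
Suppose that $(L_n,\lambda_n)$ lie in this set and converge to $(L,\lambda)$, from which they differ. We use the notation of Lemma \ref{key}. Choose $\Phi\in N$ and $w\notin\R$ with $\Phi(w)\ne0$, and let $R_w$ be the operator \eqref{R} on $\Dom_{L+1}$. It preserves $N$. It is also compact: if $H_n\to0$ weakly, then $R_wH_n\to0$ locally uniformly on $\R$, while $\int_{|t|>T}p\,|R_wH_n|^2dt=O(T^{-2})$ uniformly in $n$.

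By Theorem \ref{main}$(iii)$ there is $F_n$ such that $F_n$ and $G_n=(z-w)F_n$ both lie in $N(L_n,\lambda_n)$, with $\|G_n\|=1$. The $G_n$ are relatively compact in $L^2$, so $\|F_n\|$ is bounded below. Since $F_n=R_wG_n$ and $R_w\Pi G_n\in N$,
$$(1-\Pi)F_n=(1-\Pi)R_w(1-\Pi)G_n .$$
By Lemma \ref{key} for $G_n$, and the compactness of $R_w$, the right side is $o(|\mu_n|^{1/2})$ in the norm $\|\cdot\|_p$. This contradicts Lemma \ref{key} for $F_n/\|F_n\|$.
\end{proof}

\begin{rem}
For the symbols $|t|^{2s}$, $s>0$, and $\log|t|$, multiplicities do not depend on $L$, by scaling. So all eigenvalues of these operators on an interval are simple. For $0<s<1$ this recovers a theorem of \cite{FGMP}.
\end{rem}

\section{The Weil quadratic form}

Write the non-trivial zeros of $\zeta$, with multiplicity, as $\rho=\frac12+iz_\rho$. Then $|\Im z_\rho|<\frac12$ and $\sum|z_\rho|^{-2}<\infty$. The Weil distribution $W(g)=\sum_\rho\widehat g(z_\rho)$ is real and even. For test functions supported in $I_L$ the explicit formula reads \cite[\S3]{CCM}
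$$
q(f)=\frac1\pi\int\theta'(t)|F(t)|^2dt+2\Re\big(F(\tfrac i2)\overline{F(-\tfrac i2)}\big)-2\sum_{n\le e^L}\frac{\Lambda(n)}{\sqrt n}\,\Re\,(f^**f)(\log n).
$$
Here $\theta$ is the Riemann--Siegel function, and $\theta'(t)=\frac12\log(e+|t|)+O(1)$. Thus \eqref{garding} holds with $p(t)=\log(e+|t|)$, and trivial estimates of the last two terms give
\begin{equation}\label{trivial}
|\lambda(L)|\le Ce^L,\qquad L\ge1 .
\end{equation}
The closed form on $\Dom_L$ is the form $QW_{e^{L/2}}$ of \cite{CCM}. It has $V$ as a core \cite[Proposition 2.3]{CC}, so it is also the form attached to $W$ in \cite{CvS}. Each eigenvalue is monotone, hence locally bounded, as a function of $L$. Theorem \ref{weil} therefore follows from Section \ref{vary}.

We turn to Theorem \ref{parity}, and assume $L\ge2$ from now on. Let $F_L$ be the transform of the ground state $\xi$ of Theorem \ref{main}$(iii)$, normalized to be real on $\R$ with $\|F_L\|=1$. It is even or odd, and its zeros are real and simple. On each interval disjoint from $\cE$, the function $F_L^2$ depends continuously on $L$ and the parity is constant, by compactness and Lemma \ref{strict}. So the second assertion of Theorem \ref{parity} follows from the first.

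\subsection{The measures attached to the ground state}

With the weights of \eqref{cf}, put
$$\nu_L=\sum_{F_L(t)=0}c_t\,\delta_t,\qquad \sigma_L=\nu_L+\lambda(L)\frac{dt}{2\pi}.$$
Then $q(f)=\int|F|^2d\sigma_L$ for all $f\in\Dom_L$.

\begin{lem}\label{measure}
$(i)$ One has $\int(1+t^2)^{-1}d\nu_L\le C(1+|\lambda(L)|)$, with $C$ independent of $L$.

$(ii)$ If $G$ is entire of exponential type at most $L$, and $G(t)=O(t^{-2})$ on $\R$, then $\int G\,d\sigma_L=\sum_\rho G(z_\rho)$.
\end{lem}

\begin{proof}
$(i)$ The indicator functions $f_x$ of $I_x$, $0<x\le1$, are bounded in $\Dom_1$, and $\int_0^1|\widehat{f_x}(t)|^2dx\ge c/(1+t^2)$. Integrate the identity $\int|\widehat{f_x}|^2d\nu_L=q(f_x)-\lambda(L)x$ over $x$.

$(ii)$ By polarization the identity holds for the transforms of $f_1^**f_2$, with $f_1,f_2\in C_c^\infty(-L/2,L/2)$. These span a dense subspace of $C_c^\infty(-L,L)$, so it holds for the transforms of all elements of that space. In general, apply it to $G((1-\epsilon)z)\,\widehat\varphi(\epsilon z)$, where $\varphi\in C_c^\infty(-1,1)$ has integral $1$. By the Phragm\'en--Lindel\"of principle $(1+z^2)G$ is bounded on horizontal strips. So we can let $\epsilon\to0$ by dominated convergence.
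\end{proof}

Define
$$M_L(y):=\int\frac{d\sigma_L(t)}{t^2+y^2},\qquad M(y):=\sum_\rho\frac1{z_\rho^2+y^2}.$$
The first function is holomorphic for $\Re y>0$. The second is meromorphic, with a pole at each point $\pm iz_\rho$.

\begin{lem}\label{tail}
$(i)$ For $y>1$, $M_L(y)\to M(y)$ as $L\to\infty$.

$(ii)$ If $\lambda(L)=O(e^{\epsilon L})$ for every $\epsilon>0$, then RH holds.
\end{lem}

\begin{proof}
Fix a smooth function $\varphi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$k(x)=\frac{e^{-y|x|}}{2y},\qquad k_L(x)=\varphi(|x|-L+1)\,k(x).$$
Then $\widehat k=(t^2+y^2)^{-1}$, and Lemma \ref{measure}$(ii)$ applies to $\widehat k-\widehat{k_L}$. Two integrations by parts give $|\widehat{k_L}(t)|\le Ce^{-L\Re y}/(1+t^2)$ on $\R$, locally uniformly in $\Re y>0$. For $y>1$ they also give $|\widehat{k_L}(z_\rho)|\le Ce^{(1/2-y)L}|z_\rho|^{-2}$.

$(i)$ By Lemma \ref{measure} and \eqref{trivial},
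$$M(y)-M_L(y)=\sum_\rho\widehat{k_L}(z_\rho)-\int\widehat{k_L}\,d\sigma_L=O(e^{(1-y)L}).$$

$(ii)$ In the same way,
$$M_{L+1}(y)-M_L(y)=\int\widehat{k_L}\,d(\sigma_{L+1}-\sigma_L)=O(e^{(\epsilon-\Re y)L}).$$
So $M_n$ converges locally uniformly on $\Re y>0$. By $(i)$ the limit is $M$, which therefore has no pole there. Hence all $z_\rho$ are real.
\end{proof}

\subsection{The variation formula}

The parity enters through the sign of $F_L(iy)^2$ in the following identity.

\begin{prop}\label{variation}
For $y>0$ and $2\le L_0<L_1$,
$$M_{L_1}(y)-M_{L_0}(y)=\int_{L_0}^{L_1}\left(\frac1{F_L(iy)^2}\int_\R\frac{F_L(t)^2}{t^2+y^2}\,\frac{dt}{2\pi}\right)d\lambda(L).$$
\end{prop}

\begin{proof}
Let $L<L'$ and $\epsilon=\lambda(L)-\lambda(L')>0$. As $F_L^2$ is even, $G=(F_L^2-F_L(iy)^2)/(z^2+y^2)$ is entire. By Lemma \ref{measure}$(ii)$ it has the same integral against $\sigma_L$ and $\sigma_{L'}$. Since $F_L$ vanishes on the support of $\nu_L$, this says that
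\begin{equation}\label{step}
F_L(iy)^2\big(M_{L'}(y)-M_L(y)\big)=\int\frac{F_L^2\,d\nu_{L'}}{t^2+y^2}-\epsilon\int\frac{F_L^2}{t^2+y^2}\,\frac{dt}{2\pi}.
\end{equation}
We have $\int F_L^2\,d\nu_{L'}=q(F_L)-\lambda(L')=\epsilon$. So the right side of \eqref{step} has modulus at most $\epsilon/y^2$.

For $L\in[L_0,L_1]$ the $F_L$ are relatively compact in $L^2$. By Hurwitz's theorem their limit points have only real zeros, so $|F_L(iy)|$ is bounded below. Thus $M_L(y)$ is a Lipschitz function of the variable $\lambda(L)$, which parametrizes $[L_0,L_1]$ by Lemma \ref{strict}. It suffices to compute its one-sided derivative at $L\notin\cE$, and hence to show that the first term on the right of \eqref{step} is $o(\epsilon)$ as $L'\downarrow L$.

Let $L_n\downarrow L$, with corresponding $\epsilon_n$. By Lemma \ref{key},
$$F_{L_n}=a_nF_L+\epsilon_n^{1/2}H_n,\qquad |a_n|\to1,$$
where $H_n\to0$ weakly, hence locally uniformly. On the support of $\nu_{L_n}$ one has $a_nF_L=-\epsilon_n^{1/2}H_n$. By Lemma \ref{measure}$(i)$, the probability measures $\epsilon_n^{-1}F_L^2\,\nu_{L_n}=|a_n|^{-2}|H_n|^2\nu_{L_n}$ give vanishing mass to every compact set as $n\to\infty$. So the integrals of $(t^2+y^2)^{-1}$ against them tend to $0$.
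\end{proof}

\subsection{Proof of Theorem \ref{parity}}

Suppose that $F_L(-z)=\eta F_L(z)$, with a fixed sign $\eta$, for all $L\ge L_0$ outside $\cE$. Let $j=0$ if $\eta=1$, and $j=1$ if $\eta=-1$. The zeros of $F_L$ are real and simple, so Hadamard's factorization gives, with $s=y^2$,
$$\eta F_L(iy)^2=C_L\,s^{j}\prod_{t>0,\ F_L(t)=0}(1+s/t^2)^2,\qquad C_L>0 .$$
Consider
$$\Psi_L(s):=\frac1{\eta F_L(i\sqrt s)^2}\int\frac{F_L(t)^2}{t^2+s}\,\frac{dt}{2\pi}.$$
It is built from the functions $(s+a)^{-1}$, $a\ge0$, by products and positive combinations. Hence for $|s-2|<2$ it has an expansion $\sum_n b_n(L)(2-s)^n$ with $b_n(L)\ge0$. Put $b_n=\int_{L_0}^\infty b_n(L)\,|d\lambda(L)|$. By Tonelli's theorem,
\begin{equation}\label{series}
\int_{L_0}^\infty\Psi_L(s)\,|d\lambda(L)|=\sum_n b_n(2-s)^n\in[0,\infty],\qquad 0<s<2 .
\end{equation}
By Proposition \ref{variation} and Lemma \ref{tail}$(i)$, this equals $\eta\big(M_{L_0}(\sqrt s)-M(\sqrt s)\big)$ for $1<s<2$. That function is holomorphic near every point of $(0,2]$, because $\zeta$ has no zero in $(0,1)$. By Pringsheim's theorem, a power series with non-negative coefficients is singular at the positive point of its circle of convergence. So $\sum b_nu^n$ has radius of convergence at least $2$, and \eqref{series} is finite for all $s\in(0,2)$.

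The function $e^{iLz}F_L(z)^2$ is bounded in the upper half-plane, so it is the Poisson integral of its boundary values. Therefore
$$e^{-yL}|F_L(iy)|^2\le\frac y\pi\int\frac{F_L(t)^2}{t^2+y^2}\,dt,\qquad\text{that is,}\qquad \Psi_L(y^2)\ge\frac{e^{-yL}}{2y}.$$
For $0<y<1$ and all $L\ge L_0$ we conclude that
$$0\le\lambda(L_0)-\lambda(L)\le 2y\,e^{yL}\int_{L_0}^\infty\Psi_{L'}(y^2)\,|d\lambda(L')|=O(e^{yL}).$$
RH follows from Lemma \ref{tail}$(ii)$.\qed

\appendix
\section{Sharpness}\label{sharp}

Inequality \eqref{count} is the only restriction on the zeros, even for continuous kernels.

\begin{prop}
Let $0\ne\xi\in L^2(I_L)$, with $F=\widehat\xi$ real on $\R$. Put $m_w=\ord_wF$, and suppose that
$$d=\sum_{\Im w>0}m_w+\sum_{t\in\R}\lfloor m_t/2\rfloor<\infty .$$
Then $\xi$ lies in the kernel of a convolution operator on $L^2(I_L)$ with continuous hermitian kernel, for which the eigenvalue $0$ has $n(w)=m_w$ for all $w$, and $\kappa=d$.
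\end{prop}

\begin{proof}
Put
$$q(G,H)=\sum_{F(w)=0}c_w\Res_{z=w}\frac{G^\#(z)H(z)}{(z-w)^{m_w}},\qquad c_w=c_{\bar w}>0 .$$
Each term has an exponential polynomial as its convolution kernel. We take the $c_w$ so small that the sum of these kernels converges uniformly on $[-L,L]$. The form is hermitian, and $F$ lies in its radical.

The term of a real zero $t$ has $\lfloor m_t/2\rfloor$ negative squares, and the terms of a pair $w,\bar w$ together have $m_w$. So $\kappa\le d$. Testing against $G=F/(z-\bar w)^k$, $1\le k\le m_w$, shows that every element of the radical vanishes to order at least $m_w$ at $w$. Hence $n(w)=m_w$, and \eqref{count} gives $\kappa=d$.
\end{proof}

For $F=\sin(Lz/2)\big/\prod_{j=1}^m(z-2\pi j/L)$ this gives a positive form whose radical is spanned by $e^{2\pi ijx/L}$, $1\le j\le m$. If $d=0$ and $\xi$ is supported in a shorter interval, the radical contains the small translates of $\xi$. So ground states of every multiplicity, finite or infinite, occur. The double eigenvalue found in \cite[Appendix A]{CvS}, with transforms $\cos(z/2)/(\pi^2-z^2)$ and $z\cos(z/2)/(\pi^2-z^2)$, is an instance of Theorem \ref{main}$(iii)$.

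\end{document}
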